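\documentclass[prl,twocolumn,amssymb,amsmath]{revtex4}

\begin{document}

\title{Molecular Synchronization Waves at Arbitrary Intramolecular Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arrays of product-activated enzymes with a randomly distributed cycle duration $T$ are analyzed in the mean-field limit. Kinetic parameters leading to spontaneous synchronization and traveling waves are shown to exist if and only if $\langle\sin\omega T\rangle<0$ at some frequency $\omega>0$. Three conformational states inside the cycle are necessary and sufficient. For the drift-diffusion model of an enzyme, stable waves are possible at every noise intensity. For weak noise, the threshold and the wavelength of the wave bifurcation are found in closed form.
\end{abstract}

\maketitle

An enzyme passes through a sequence of conformations in each turnover, and the time needed for this varies strongly from one cycle to the next \cite{Lu}. If the product allosterically activates the enzyme, the cycles of different molecules can nonetheless become synchronous \cite{Stange}. Casagrande, Togashi and Mikhailov \cite{CTM} found that such synchronization spreads as waves over arrays of immobile enzymes, and traced the waves to Hopf and wave bifurcations. Their mean-field theory assumed a fixed cycle duration. In simulations, the waves survived a dispersion of about 10\% in this duration, and effects of fluctuations were further explored in \cite{TC}. General conditions for wave instabilities are available for reaction-diffusion systems with a given Jacobian matrix \cite{Hata,Villar}. To our knowledge, it has not been determined which enzymes are precise enough to synchronize.

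Related questions have been studied for well-mixed populations of excitable units \cite{Prager} and for epidemics with temporary immunity \cite{Hethcote,Diekmann,Goncalves}. In particular, Hethcote, Stech and van den Driessche \cite{Hethcote} showed that three immune stages are needed for epidemic oscillations. Testing stability by the cosine transform of a delay kernel, as done below, is an idea from that literature and from the theory of Volterra equations \cite{GLS}.

In this Letter, an exact criterion for synchronization in enzymic arrays is derived. It applies to the complete binding kinetics of Ref.~\cite{CTM} and to arbitrary statistics of the cycle. Nonlinear waves are constructed whenever the criterion is met. Their stability is established for a class of cycles that contains the model of Ref.~\cite{CTM} at any noise level.

The enzymes are immobile and have concentration $c$. A resting enzyme binds a product molecule with rate constant $\beta$ and loses it at rate $\kappa$. It starts a cycle at rate $\alpha_0>0$ when free, and at rate $\alpha_1>\alpha_0$ when occupied, in which case the bound molecule is set free. The new product appears a time $T_p$ after the start, and the rest state is regained after a time $T\ge T_p$. The product has diffusion constant $D$ and decay rate $\gamma$.

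The pair $(T_p,T)$ is drawn independently for each cycle. We assume only that $T>0$ and that $\langle e^{\eta T}\rangle$ is finite for some $\eta>0$. Time is measured in units of $\langle T\rangle$. The standard deviation of $T$ is denoted by $\xi$, and $\tau_p=\langle T_p\rangle$. We use the transforms
\begin{equation}
K=\langle e^{-\lambda T}\rangle,\quad P=\langle e^{-\lambda T_p}\rangle,\quad G=\frac{1-K}{\lambda}.
\end{equation}
All three have modulus at most one for $\mathrm{Re}\,\lambda\ge0$. On the imaginary axis $G(i\omega)=C-i\omega H$, where
\begin{equation}
C(\omega)=\frac{\langle\sin\omega T\rangle}{\omega},\quad
H(\omega)=\frac{\langle1-\cos\omega T\rangle}{\omega^2}\ge0 .
\end{equation}

In the drift-diffusion model \cite{Stange,CTM}, a conformational phase starts from zero and moves with unit drift and diffusion constant $\sigma$. The times $T_p$ and $T$ are its first arrivals at $\phi_p$ and at $1$. Then $\xi^2=2\sigma$, $\tau_p=\phi_p$, and
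\begin{equation}
\ln K=\frac{1-\sqrt{1+2\xi^2\lambda}}{\xi^2},\quad \ln P=\tau_p\ln K .
\label{IG}
\end{equation}

Let $n_0$ and $n_1$ be the concentrations of free and occupied resting enzymes, and $m$ that of the product. Cycles start at the rate $J=\alpha_0n_0+\alpha_1n_1$. With $a=\kappa+\alpha_1$, the mean-field equations are
\begin{subequations}\label{model}
\begin{align}
\partial_t n_1&=\beta mn_0-an_1,\label{ma}\\
c&=n_0+n_1+\Big\langle\int_0^T J(t-s)\,ds\Big\rangle,\label{mb}\\
\partial_t(m+n_1)&=\langle J(t-T_p)\rangle-\gamma m+D\nabla^2m .\label{mc}
\end{align}
\end{subequations}
For fixed $T$ and $T_p$, these are the equations of Ref.~\cite{CTM}, with the conservation of enzymes written explicitly.

Our results concern the condition
\begin{equation}
\langle\sin\omega T\rangle<0\quad\text{for some }\omega>0 .
\label{crit}
\end{equation}
A cycle will be called \emph{sequential} if $K(i\omega)=\rho e^{-i\psi}$, where, for $\omega\ge0$, the modulus $\rho>0$ is nonincreasing and the phase lag $\psi$ is increasing and concave, with $\psi(0)=0$. For such cycles, (\ref{crit}) means $\psi(\infty)>\pi$. The following statements hold in any spatial dimension.

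(i) \emph{If (\ref{crit}) fails, the uniform stationary state is linearly stable at every wavenumber, for all rate constants and all distributions of $T_p$.}

(ii) \emph{If (\ref{crit}) holds and $\tau_p$ is small enough, there are rate constants for which this state is unstable and equations (\ref{model}) have a family of periodic traveling waves.}

(iii) \emph{If, in addition, the cycle is sequential, the rate constants can be chosen so that the first instability is a supercritical Hopf bifurcation and the long traveling waves emerging from it are stable.}

As usual, stability in (iii) refers to the amplitude equation that governs the system near the bifurcation \cite{Kuramoto,AK}.

We first reduce (\ref{model}) to a single equation. In a uniform stationary state, $\overline J=\gamma\overline m$ and
\[
c=\gamma\overline m+\gamma\overline m\,\frac{a+\beta\overline m}{\alpha_0a+\alpha_1\beta\overline m}.
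\]
The right side increases from zero to infinity with $\overline m$, so this state is unique. Put $t_j=\overline n_j/\overline J$. Then $w=t_0+t_1$ is the mean waiting time between cycles, and $\theta=\alpha_1t_1$ is the fraction of cycles started by occupied enzymes. Any values $t_0,t_1>0$ and $0<\theta<1$ are realized by taking
\begin{equation}
\alpha_0=\frac{1-\theta}{t_0},\quad \alpha_1=\frac{\theta}{t_1},\quad
\beta c=\frac{a\gamma t_1(1+w)}{t_0}.
\label{rates}
\end{equation}
The combination $\Delta=\theta t_0-(1-\theta)t_1$ is positive exactly when $\alpha_1>\alpha_0$, and it is always less than $w$.

Let $x_0$, $x_1$, $x_m$ and $u$ be the relative deviations of $n_0$, $n_1$, $m$ and $J$ from their stationary values. Functions of $\lambda$ and $q$ will also denote operators, with $\lambda=\partial_t$ and $q^2=-\nabla^2$. Define
\begin{gather*}
B=t_0+(1-\theta)G,\quad Y=w+G+\lambda B/a,\\
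Z=1+(\lambda+Dq^2)/\gamma .
\end{gather*}
We have $u=(1-\theta)x_0+\theta x_1$. Equations (\ref{mb}) and (\ref{mc}) become $t_0x_0+t_1x_1=-Gu$ and $Zx_m+\lambda t_1x_1=Pu$. These three linear relations give $x_1=Bu/\Delta$, $x_0=-\mathcal Au$ and $x_m=\mathcal Mu$, with
\[
\mathcal A=\frac{t_1+\theta G}{\Delta},\quad
\mathcal M=\frac{\Delta P-\lambda t_1B}{\Delta Z}.
\]
Equation (\ref{ma}) reads $(1+\lambda/a)x_1=x_0+x_m+x_0x_m$. Without any approximation, it takes the form
\begin{equation}
\mathcal Lu+(\mathcal Au)(\mathcal Mu)=0,\quad \mathcal L=Y/\Delta-\mathcal M .
\label{scalar}
\end{equation}
The characteristic equation for perturbations proportional to $e^{\lambda t-iqx}$ is therefore
\begin{equation}
ZY+\lambda t_1B=\Delta P .
\label{char}
\end{equation}

To prove (i), put $\Phi=Y+\lambda t_1B/Z$. For $\mathrm{Re}\,\lambda\ge0$ we have $|Z|\ge1$, so a root of (\ref{char}) must satisfy $|\Phi|\le\Delta<w$. Suppose that $C\ge0$ everywhere. At $\lambda=i\omega$ with $\omega\ge0$, both $Z$ and
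\[
\lambda B=(1-\theta)\omega^2H+i\omega[t_0+(1-\theta)C]
\]
lie in the closed first quadrant. Hence $G$, $\lambda B$ and $\lambda B/Z$ have nonnegative real parts, and $\mathrm{Re}\,\Phi\ge w$. By conjugation, this holds on the whole imaginary axis. The function $\Phi-\lambda t_0/a$ is bounded and analytic in the right half-plane, and on the axis it has the same real part as $\Phi$. By the minimum principle, its real part is at least $w$ throughout the half-plane. The same is then true of $\Phi$, and no root can exist there. This proves (i).

For real $\lambda\ge0$ one has $G>0$ and $\Phi>w$, whether or not (\ref{crit}) holds. Thus a stationary Turing instability is impossible for any cycle.

To prove (ii) and (iii), we choose
\begin{equation}
\gamma=\frac1\epsilon,\quad t_0=\frac1{\epsilon r},\quad t_1=\epsilon^2,\quad \theta=1-\epsilon\mu .
\label{scal}
\end{equation}
Here $r,\mu>0$ will be specified later, $\kappa$ and $D$ are arbitrary, and $\epsilon$ is small but finite. Note that $1/a=O(\epsilon^2)$. For $\mathrm{Re}\,\lambda\ge-\eta/4$, the Cauchy--Schwarz inequality gives
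\[
|1-P|\le|\lambda|\langle T_pe^{\eta T_p/4}\rangle
\le|\lambda|\,\tau_p^{1/2}\langle Te^{\eta T/2}\rangle^{1/2}.
\]
We require $\tau_p$ to be so small that $|1-P|\le\epsilon^2|\lambda|$. On bounded sets of $(\lambda,q)$ in this half-plane,
\[
Y/t_0=1+\epsilon rG+O(\epsilon^2),\quad \Delta/t_0=1-\epsilon\mu+O(\epsilon^2).
\]
Therefore, as $\epsilon\to0$,
\begin{equation}
\begin{gathered}
\mathcal M\to1,\quad \mathcal A/\epsilon\to rG,\\
\mathcal L/\epsilon\to L(\lambda,q)=\lambda+Dq^2+\mu+rG(\lambda).
\end{gathered}
\label{limit}
\end{equation}
The convergence is locally uniform and, by analyticity, extends to derivatives. In the limit, (\ref{scalar}) is a diffusive logistic equation with distributed delay and constant inflow. Its well-mixed version has been studied in \cite{AlD}.

No unstable roots escape to infinity in this limit. Uniformly for $\mathrm{Re}\,\lambda\ge0$, we have $B/t_0=1+O(\epsilon^2)$ and $Y/t_0=(1+\lambda/a)[1+O(\epsilon)]$. Since $|1+\lambda/a|\ge1$, division of (\ref{char}) by $Y$ yields $Z=1+O(\epsilon)+O(\epsilon^2|\lambda|)$. Thus
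\begin{equation}
\max(|\lambda|,Dq^2)\le|\lambda+Dq^2|\le\mathrm{const}\,(1+\epsilon|\lambda|).
\label{bound}
\end{equation}
All roots with $\mathrm{Re}\,\lambda\ge0$ stay in a bounded set, and so must approach zeros of $L$.

Now let (\ref{crit}) hold. The function $H$ is analytic and not constant, so there is a frequency $\omega>0$ with $C(\omega)<0$ and $H'(\omega)\ne0$. Choose $r=1/H(\omega)$ and $0<\mu<-rC(\omega)$. Because
\begin{equation}
L(i\omega,q)=Dq^2+\mu+rC+i\omega(1-rH),
\label{Laxis}
\end{equation}
$L$ vanishes at this frequency for $Dq^2=-rC-\mu>0$. The Jacobian of its real and imaginary parts with respect to $(\omega,q^2)$ has modulus $Dr\omega|H'|\ne0$. Hence $\mathcal L$ has a nearby zero with nonzero Jacobian when $\epsilon$ is small. Moreover,
\begin{equation}
L_\lambda\equiv\partial_\lambda L=-\omega H'/H-irC' ,
\label{Lprime}
\end{equation}
so $d\lambda/dq^2\to-D/L_\lambda$ has a nonzero real part. Modes on one side of the neutral wavenumber therefore grow.

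The other harmonics of the neutral mode are not resonant. Indeed, $L(0,0)=\mu+r>0$. For $|n|\ge2$, we have $1-\cos nx<n^2(1-\cos x)$ unless $\cos x=1$. This gives $H(n\omega)<H(\omega)$, and so $\mathrm{Im}\,L(in\omega,nq)\ne0$. Together with (\ref{bound}), it follows that $\mathcal L(in\omega,nq)\ne0$ for all $n\ne\pm1$ when $\epsilon$ is small.

Fix such an $\epsilon$ and seek a real solution of (\ref{scalar}) in the form
\[
u=\sum_nu_ne^{in(\omega t-qx)},\quad \sum_n|u_n|<\infty,
\]
with a small real amplitude $u_1=A$. Near the neutral values of $\omega$ and $q$, the multipliers $\mathcal A$, $\mathcal M$ and, for $n\ne\pm1$, $1/\mathcal L$ at $(in\omega,nq)$ are bounded uniformly in $n$. So are their first derivatives in $\omega$ and $q^2$, because $K'$ and $P'$ are bounded and $|\mathcal L|$ grows linearly with $|n|$. The implicit function theorem then determines all $u_n$ with $n\ne\pm1$. With a subscript denoting the value of a multiplier at the $n$th harmonic, the leading terms are
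\[
u_0=-\frac{2\,\mathrm{Re}(\mathcal A_1\mathcal M_1^*)}{\mathcal L_0}A^2,\quad
u_2=-\frac{\mathcal A_1\mathcal M_1}{\mathcal L_2}A^2 .
\]
The remaining equation, divided by $A$, is $\mathcal L_1+\mathcal NA^2+O(A^4)=0$, where
\begin{align}
\mathcal N={}&-\frac{2\,\mathrm{Re}(\mathcal A_1\mathcal M_1^*)}{\mathcal L_0}(\mathcal A_0\mathcal M_1+\mathcal A_1\mathcal M_0)\notag\\
&-\frac{\mathcal A_1\mathcal M_1}{\mathcal L_2}(\mathcal A_2\mathcal M_1^*+\mathcal A_1^*\mathcal M_2).
\label{N}
\end{align}
Since the Jacobian is nonzero, it can be solved for $\omega$ and $q^2$ at every small $A$. This proves (ii). In these solutions the rate of cycle starts travels as a wave, so the cycles of neighboring enzymes are partially synchronized.

For (iii), the frequency is chosen differently. Let $\omega$ be a point where $C=\rho\sin\psi/\omega$ attains its negative global minimum. There $\psi>\pi$. Also $\psi\le3\pi/2$, since $\rho/\omega$ decreases and no later value of $C$ can lie below the one at $\psi=3\pi/2$. Throughout the range $\pi\le\psi\le3\pi/2$, the function $\omega^2H=1+\rho|\cos\psi|$ is nonincreasing, so $H'\le-2H/\omega<0$.

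Put $r=1/H(\omega)$ and $\mu=\mu_c=-rC(\omega)$. Then $\mathrm{Re}(\mu_c+rG)\ge0$ on the imaginary axis, and hence in the right half-plane. A zero of $L$ with $\mathrm{Re}\,\lambda\ge0$ must therefore have $q=0$ and lie on the axis, at a global minimum of $C$ where $rH=1$. By the monotonicity of $H$, the only such zeros are $\pm i\omega$. According to (\ref{Lprime}), $L_\lambda$ is real there and $L_\lambda\ge2$.

For small $\epsilon$, the derivatives of the critical root of (\ref{char}) with respect to $\mu$ and $Dq^2$ are thus close to $-1/L_\lambda<0$. By (\ref{bound}), all other modes decay. Stability is consequently lost in a Hopf bifurcation at $q=0$, when $\mu$ falls below a value $\mu_\epsilon$ close to $\mu_c$.

Near this bifurcation, the slowly varying complex amplitude obeys the Ginzburg--Landau equation \cite{Kuramoto}
\begin{equation}
\partial_tA=\Lambda(\mu_\epsilon-\mu)A+\mathcal D\nabla^2A-\Gamma|A|^2A .
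\end{equation}
The coefficients $\Lambda$, $\mathcal D$ and $\Gamma$ equal $\partial_\mu\mathcal L$, $\partial_{q^2}\mathcal L$ and $\mathcal N$, each divided by $\partial_\lambda\mathcal L$. The bifurcation is supercritical if $\mathrm{Re}\,\Gamma>0$. If also $\mathrm{Re}\,\mathcal D>0$ and the Benjamin--Feir--Newell condition $\mathrm{Re}(\mathcal D\Gamma^*)>0$ holds, plane waves with sufficiently small wavenumbers are linearly stable \cite{AK}.

As $\epsilon\to0$, we have $\mathcal D\to D/L_\lambda>0$ and $\Gamma\to N/L_\lambda$, where $N=\lim\mathcal N/\epsilon$. All three conditions therefore follow, for small $\epsilon$, from the single inequality $\mathrm{Re}\,N>0$.

To establish it, write $\mu_c=b\omega$ and $L(2i\omega,0)=\omega(f+ig)$. Substitution of (\ref{limit}) and $rG(i\omega)=-\mu_c-i\omega$ into (\ref{N}) gives
\[
\frac N\omega=2b\,\frac{r-\mu_c-i\omega}{r+\mu_c}+(b+i)\Big(1-\frac{2b+i}{f+ig}\Big),
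\]
and so
\[
\frac{\mathrm{Re}\,N}{\omega}=b\Big(3-\frac{4\mu_c}{r+\mu_c}\Big)+\frac{(1-2b^2)f-3bg}{f^2+g^2}.
\]
Since $\sin x\ge-0.22\,x$ for $x\ge0$, we have $\mu_c/r=|C|\le0.22$, and the first bracket exceeds $9/4$. It is enough to show that
\begin{equation}
Q=\tfrac94b(f^2+g^2)-3bg+(1-2b^2)f\ge0 .
\label{Q}
\end{equation}

Three constraints are available. First, $f=r[C(2\omega)-C(\omega)]/\omega\ge0$, because the minimum is global.

Second, $C'=0$ means $\omega\psi'\cos\psi=(1-\omega\rho'/\rho)\sin\psi$. By concavity, $\tan\psi\le\omega\psi'\le\psi\le3\pi/2<2\sqrt6$. Hence
\[
b=\frac{\rho|\sin\psi|}{1+\rho|\cos\psi|}\le\tan\frac{\psi-\pi}{2}<\sqrt{2/3}.
\]

Third, put $\chi=\rho|\cos\psi|/(1+\rho|\cos\psi|)$. The definition of $L$ gives
\[
f+ig=b+\frac i2(3+\chi)+\frac{iK(2i\omega)}{2(1+\rho|\cos\psi|)}.
\]
As $|K(2i\omega)|\le\rho(\omega)$, it follows that
\begin{equation}
(f-b)^2+\Big(g-\frac{3+\chi}2\Big)^2\le\frac{b^2+\chi^2}{4}.
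\label{disc}
\end{equation}

If $g\ge3/2$, the terms of $Q$ containing $g$ sum to at least $9b/16$. The terms containing $f$ are nonnegative when $b^2\le1/2$. When $1/2<b^2<2/3$, their sum is at least $-(2b^2-1)^2/(9b)>-1/(81b)$. In both cases $Q>0$.

If $g<3/2$, inequality (\ref{disc}) implies $(f-b)^2+(g-3/2)^2\le b^2/4$. From $(g-4/3)^2\ge0$ and $(f-3b/4)^2\ge0$, we obtain
\[
Q\ge b(3g-4)+\big(1+\tfrac{11}8b^2\big)f-\tfrac{81}{64}b^3 .
\]
Minimizing this linear function over the disc yields
\[
\frac{2Q}{b}\ge3+\tfrac7{32}b^2-\sqrt{9b^2+\big(1+\tfrac{11}8b^2\big)^2}.
\]
The square of $3+\frac7{32}b^2$ exceeds the radicand by at least $8-\frac{21}2b^2-2b^4$, which is positive for $b^2\le2/3$. This proves (\ref{Q}) and completes the derivation of (iii).

The criterion can now be applied to particular enzymes. For the drift-diffusion model (\ref{IG}), define $s\ge0$ by $s\sqrt{1+s^2}=\xi^2\omega$. Then
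\[
\psi=s/\xi^2,\quad \ln\rho=\big(1-\sqrt{1+s^2}\big)/\xi^2 .
\]
Since $\omega$ is an increasing convex function of $s$, the cycle is sequential, and its phase lag is unbounded. \emph{This model therefore has no critical noise level: for every $\xi$, stable synchronization waves exist at suitable rate constants and release phases.}

Other cycles do have a threshold. For a gamma distribution, $K=(1+\xi^2\lambda)^{-1/\xi^2}$. This cycle is sequential, with $\psi(\infty)=\pi/(2\xi^2)$. Stable waves are possible for $\xi<1/\sqrt2\approx71\%$, whereas for $\xi\ge1/\sqrt2$ the stationary state is always linearly stable. The dispersion alone thus does not decide whether an enzyme can synchronize.

Next, let the cycle be a Markov process on finitely many conformations, not counting the rest state. With one or two conformations, one can write $K=(k_0+k_1\lambda)/(\lambda^2+k_2\lambda+k_0)$. Here $k_1\ge0$ is the probability density of $T$ at zero, and $\langle T\rangle=1$ gives $k_2-k_1=k_0$. Then
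\[
C=\frac{k_0^2+k_1\omega^2}{(k_0-\omega^2)^2+k_2^2\omega^2}>0,
\]
and (i) applies.

Conversely, averaging the Fourier sine representation of $e^{-\lambda T}$ gives, for $\lambda>0$,
\[
\lambda^2K(\lambda)=\frac2\pi\int_0^\infty\frac{\lambda^2\omega^2}{\lambda^2+\omega^2}\,C(\omega)\,d\omega .
\]
(The averaging is permitted because the truncated integrals are bounded by a multiple of $1+T$.) If $C\ge0$, the positive function $\lambda^2K$ is nondecreasing. But if every route through the cycle visits at least three conformations, then $K=O(\lambda^{-3})$ at large $\lambda$. Every such scheme therefore satisfies (\ref{crit}), whatever its rates, branches and backward steps.

For an unbranched chain traversed from one end, with or without backward steps, $K$ is a product of factors $(1+\lambda/k_j)^{-1}$ with $k_j>0$, one for each conformation \cite{Keilson}. Such a cycle is sequential, and three conformations suffice for stable waves.

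The scaling (\ref{scal}) uses very strong activation, but moderate values can be enough. Equation (\ref{char}) can be written as $Z=F(\lambda)$, where $F=(\Delta P-\lambda t_1B)/Y$ contains neither $q$ nor $\gamma$. All neutral modes are thus given by
\begin{equation}
\gamma=\frac{\omega}{\mathrm{Im}\,F(i\omega)},\quad
\frac{Dq^2}{\gamma}=\mathrm{Re}\,F(i\omega)-1 .
\label{neutral}
\end{equation}
If both expressions are positive, $Z=F$ can still be solved for positive $\gamma$ and $q^2$ after $\lambda$ is moved slightly to the right. A growing mode then exists.

As an example, take the model (\ref{IG}) with $\xi=0.3$, $\tau_p=0.02$, $\theta=0.98$, $\alpha_0=0.04$, $\alpha_1=40$ and $\kappa=0.4$. The ratios $\alpha_1/\alpha_0=1000$ and $\kappa/\alpha_0=10$ are those of Ref.~\cite{CTM}. At $s=5/12$, or $\omega\approx5.015$, direct substitution gives
\begin{gather*}
G\approx-0.0787-0.2059i,\quad P\approx0.9774-0.0908i,\\
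Y\approx0.4463-0.1440i,\quad F\approx1.039+0.099i .
\end{gather*}
By (\ref{neutral}) and (\ref{rates}), growing modes occur near $\gamma=51$ and $\beta c=154$. The dispersion here is three times that reported in Ref.~\cite{CTM}.

The wave bifurcation, in which the first growing mode has a finite wavenumber, can be located explicitly for weak noise. Consider the model (\ref{IG}) in the limit $\alpha_1\to\infty$, where $t_1$ and $1/a$ vanish. Equation (\ref{char}), multiplied by $\lambda/Z$, becomes
\begin{equation}
1+w\lambda-K=\frac{\gamma\theta w\,\lambda P}{\gamma+Dq^2+\lambda}.
\label{weak}
\end{equation}
Let $\alpha_0$ be large, with $\beta c$, $\gamma$ and $\alpha_0\xi$ fixed. By (\ref{rates}), $w\simeq1/\alpha_0$ and $\gamma\theta w\simeq\beta c\,w^2$.

A root with $\mathrm{Re}\,\lambda\ge0$ satisfies $(1+w^2|\lambda|^2)^{1/2}\le1+\gamma\theta w$, so it stays bounded, uniformly in $q$. It must then approach a zero $2\pi in$ of $1-e^{-\lambda}$. The case $n=0$ is excluded by (\ref{char}), since $G(0)=1$. We now solve (\ref{weak}) for $K$, take the logarithm and use $\ln K=-\lambda+\xi^2\lambda^2/2+O(\xi^4)$. For $n\ge1$, this gives
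\begin{align}
\alpha_0^2\,\mathrm{Re}\,\lambda_n={}&\beta c\,[\cos^2\pi n\tau_p-\sin^2(\vartheta_n-\pi n\tau_p)]\notag\\
&-2\pi^2n^2(1+\alpha_0^2\xi^2)+O(1/\alpha_0),
\end{align}
where $\vartheta_n=\arctan[(\gamma+Dq^2)/(2\pi n)]$.

Suppose that $\tau_p<1/3$ and $2\pi\tan\pi\tau_p>\gamma$. The growth rate of the mode $n=1$ is then largest at $\vartheta_1=\pi\tau_p$. To leading order, this mode becomes unstable at
\begin{equation}
\beta c=\frac{2\pi^2(1+\alpha_0^2\xi^2)}{\cos^2\pi\tau_p},\quad
Dq_0^2=2\pi\tan\pi\tau_p-\gamma .
\label{wave}
\end{equation}
Because $\cos^2\pi\tau_p>1/4$, all modes with $n\ge2$ still decay at this point, so (\ref{wave}) is a wave bifurcation. It joins the Hopf boundary at the codimension-2 point $\tan\pi\tau_p=\gamma/2\pi$. To this order, noise raises the threshold without changing the wavelength.

Our analysis shows that the ability of a product-activated enzyme to synchronize is decided by the shape of its cycle-time distribution, through condition (\ref{crit}). This condition could be tested on single-molecule records of cycle durations before an array is built. High precision of the cycle is not required, although the construction for imprecise cycles relies on strong activation and early product release.

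The results are restricted to the mean-field limit. Statement (i) excludes spontaneous synchronization, but not waves triggered by a large perturbation. The stability of the waves for cycles that are not sequential remains open, as does the optimal criterion for a prescribed late release time.

\end{document}
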